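\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\Pic}{\operatorname{Pic}^0_K}
\numberwithin{equation}{section}

\begin{document}
\title{Layer decompositions of ideal lattices and the conjecture of van der Geer and Schoof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the maximum of the theta function among the ideal lattices of degree zero of a number field $K$. Van der Geer and Schoof conjectured in 2000 that it is attained at the ring of integers whenever $K$ is Galois over $\Q$ or over an imaginary quadratic field. We show that the conjecture is false. For the splitting field of $X^3-X^2-X-1$, which satisfies both hypotheses, the problem reduces to sums over three translated triangular layers, and a deep hole of the unit lattice gives a larger value than the origin. We then prove the conjecture for all totally real and all CM Galois fields, and hence for every abelian number field. It follows that our counterexample has the least possible degree.
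\end{abstract}

\noindent\textbf{AMS Classification:} Primary 11H06; Secondary 11R04, 11F27, 14G40.\\
\textbf{Keywords:} Theta functions, Ideal lattices, Layering, Arakelov divisors, Size function.

\section{Introduction and main results}

This paper deals with an extremal problem for the theta functions of the lattices attached to a number field $K$ of degree $n$. An \emph{Arakelov divisor of degree zero} is a pair $D=(I,u)$, where $I$ is a fractional ideal and $u=(u_\sigma)$ is a family of positive numbers indexed by the $n$ embeddings $\sigma:K\to\C$, such that $u_{\bar\sigma}=u_\sigma$ and $N(I)\prod_\sigma u_\sigma=1$. It makes $I$ a Euclidean lattice of rank $n$, whose norm and theta function are
\begin{equation}\label{deftheta}
\|f\|_D^2=\sum_\sigma u_\sigma^2|\sigma(f)|^2,\qquad \theta_D(\alpha)=\sum_{f\in I}e^{-\pi\alpha\|f\|_D^2}.
\end{equation}
For $g\in K^\times$, the pairs $(I,u)$ and $(g^{-1}I,(|\sigma(g)|u_\sigma))$ define isometric lattices. Identifying them, one obtains the Arakelov class group $\Pic$. It is compact, and its neutral element is the class of $O=(\OK,(1,\ldots,1))$.

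\medskip
\noindent Van der Geer and Schoof \cite{GS} introduced the \emph{size function} $h^0(D)=\log\theta_D(1)$ as an arithmetic analogue of the dimension of a Riemann--Roch space. The normalization \eqref{deftheta}, where each complex place is counted twice, is the one for which Poisson summation becomes the Riemann--Roch formula. On an algebraic curve, the trivial class is the only class of degree zero with a nonzero section. The following arithmetic counterpart was proposed in \cite{GS}.

\begin{conj}[van der Geer--Schoof]\label{conjGS}
If $K$ is Galois over $\Q$ or over an imaginary quadratic field, then $h^0$ attains its maximum on $\Pic$ at the trivial class.
\end{conj}

\noindent The Galois hypothesis makes $O$ a critical point, and Francini's study of a pure cubic field \cite{Fr2} shows that some such hypothesis is needed. The conjecture was proved by Francini \cite{Fr1} for quadratic fields, by Tran \cite{Tr} for quadratic extensions of imaginary quadratic fields, by Tran and Tian \cite{TT} for cyclic cubic fields, and by Tran, Tian and Feaver \cite{TTF} for imaginary cyclic sextic fields. All these fields have unit rank at most two. We know of no earlier result in unbounded degree, and of no earlier counterexample. A related question, in which $\Z^n$ is the expected maximizer among stable lattices, is due to Regev and Stephens-Davidowitz \cite{RSD}; see \cite{Kom} for recent progress on it.

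\medskip
\noindent Our approach is related to the dimension reduction of B\'etermin and Petrache \cite{BP}. They cut a lattice into translated copies of a lattice of smaller dimension and compare the possible shifts, using the symmetries of the layer. For steep Gaussians they cut it instead into concentric layers and examine the first few. Both ideas have analogues in the multiplicative structure of $K$. In logarithmic coordinates, an ideal lattice is a union of translates of the unit lattice, and this leads to the counterexample. A decomposition into concentric pieces leads to the positive result.

\subsection{Translated layers and a counterexample}

\noindent Let $\tau=1.839286755\ldots$ be the real root of $X^3-X^2-X-1$. The splitting field of this polynomial has Galois group $S_3$ over $\Q$, and it is a cyclic cubic extension of $\Q(\sqrt{-11})$. It therefore falls under both cases of Conjecture \ref{conjGS}. The next result is proved in Section \ref{seccounter}.

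\begin{thm}\label{thm1}
Let $K$ be the splitting field of $X^3-X^2-X-1$. Let $D=(\OK,u)$, where $u^2$ takes the values $\tau^{1/3},\tau^{1/3},\tau^{-2/3}$ at the three complex places. Then
\[
\theta_O(1)<1+2e^{-6\pi}\cdot1.54796<1+2e^{-6\pi}\cdot 1.54808<\theta_D(1).
\]
In particular $h^0(D)>h^0(O)$, and Conjecture \ref{conjGS} is false.
\end{thm}

\noindent The unit lattice of this field is triangular, and $D$ is one of its two deep holes. The numerical part of the proof is the evaluation of a dozen exponentials.

\subsection{Concentric layers in totally real and CM fields}

\noindent Recall that a CM field is a totally imaginary quadratic extension of a totally real field. A Galois extension of $\Q$ is totally real or CM exactly when complex conjugation is central in its Galois group. In Section \ref{secCM} we show that this additional assumption repairs the conjecture.

\begin{thm}\label{thm2}
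Let $K$ be a totally real or CM field of degree $n\ge4$ which is Galois over $\Q$. Then for every $\alpha\ge1$ and every nontrivial class $D\in\Pic$ we have
\[
\theta_D(\alpha)<\theta_O(\alpha).
\]
\end{thm}

\noindent A CM field which is Galois over an imaginary quadratic field is Galois over $\Q$, because complex conjugation is one of its automorphisms. Abelian fields are totally real or CM, and groups of order at most $5$ are abelian. Combining our two theorems with \cite{Fr1,Tr,TT}, we thus obtain:

\begin{corollary}
Conjecture \ref{conjGS} holds for all totally real and all CM fields to which it applies, and in particular for all abelian number fields. The least degree of a counterexample is $6$.
\end{corollary}

\noindent As in \cite{Fr1,Tr,TT,TTF}, we treat separately the classes far from $O$ and those close to $O$, and we average over the Galois group for the latter. Uniformity in the degree comes from applying the discriminant method of Schur \cite{Schur} and Siegel \cite{Siegel} to several lattice vectors at once, instead of the conjugates of a single number. No information on the discriminant, regulator or class group of $K$ is required.

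\medskip
\textbf{Structure of the paper.} Section \ref{secprelim} contains a tail estimate which serves in both proofs. In Section \ref{seclayers} we determine the layers of the sextic field, and in Section \ref{secproof1} we prove Theorem \ref{thm1}. Section \ref{secshells} shows that the concentric layers of a totally real or CM field repel each other. Sections \ref{secfar} and \ref{secnear} contain the two parts of the proof of Theorem \ref{thm2}, and Section \ref{secquestions} contains an open question.

\section{Preliminaries}\label{secprelim}

\noindent Let $w\ge2$ be the number of roots of unity in $K$, and let $\kappa:=\pi-\frac12$. Maximizing $\theta_D(\alpha)$ is the same as maximizing
\[
S_D(\alpha):=\frac{e^{\pi\alpha n}}{w}\big(\theta_D(\alpha)-1\big)=\frac1w\sum_{f\in I\setminus\{0\}}e^{-\pi\alpha n(\rho(f)-1)},\qquad\text{where }\rho(f):=\frac{\|f\|_D^2}{n}.
\]
For $f\in I\setminus\{0\}$, let $m(f)$ be the norm of the integral ideal $fI^{-1}$. Since $m(f)=\prod_\sigma u_\sigma|\sigma(f)|$, the inequality between the arithmetic and geometric means gives
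\begin{equation}\label{amgm}
1\le m(f)\le\rho(f)^{n/2},\qquad\text{and hence}\qquad n(\rho(f)-1)\ge2\log m(f).
\end{equation}
The following consequence of Poisson summation is known from the work of Skoruppa \cite{Sko} on regulators; compare also \cite{Ban}.

\begin{lemma}\label{lemtail}
For every $D=(I,u)$ of degree zero,
\begin{equation}\label{skoruppa}
\sum_{f\in I\setminus\{0\}}(\rho(f)-1)\,e^{-n\rho(f)/2}\le1 .
\end{equation}
Consequently, for $\rho>1$, the vectors with $\rho(f)\ge\rho$ contribute to $S_D(1)$ at most
\[
T_n(\rho):=\frac{e^{n(\pi-\kappa\rho)}}{2(\rho-1)}.
\]
\end{lemma}

\begin{proof}
By Poisson summation, $\alpha^{n/2}\theta_D(\alpha)$ is a positive constant times the theta function of the dual lattice at $1/\alpha$. It is therefore increasing in $\alpha$. Differentiating, we get
\[
\sum_{f\in I}\Big(\frac n2-\pi\alpha\|f\|_D^2\Big)e^{-\pi\alpha\|f\|_D^2}\ge0,
\]
and the choice $\alpha=1/(2\pi)$ gives \eqref{skoruppa}. All the terms of \eqref{skoruppa} are nonnegative by \eqref{amgm}. For $\rho(f)\ge\rho$, the ratio of $w^{-1}e^{-\pi n(\rho(f)-1)}$ to the corresponding term of \eqref{skoruppa} is at most $T_n(\rho(f))\le T_n(\rho)$.
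\end{proof}

\section{The splitting field of $X^3-X^2-X-1$}\label{seccounter}

\subsection{Decomposition into triangular layers}\label{seclayers}

\noindent In this section $K$ is the splitting field of $P=X^3-X^2-X-1$, and $\tau_1,\tau_2,\tau_3\in K$ are the roots of $P$. The polynomial is irreducible with discriminant $-44$. Thus $n=6$, the Galois group is $S_3$, and the maximal abelian subfield is $\Q(\sqrt{-11})$. In particular $w=2$.

For each $j$, two complex conjugate embeddings send $\tau_j$ to $\tau$. We call $\sigma_j$ one of them, so that $\sigma_1,\sigma_2,\sigma_3$ represent the three complex places. Since $\tau_1\tau_2\tau_3=1$, we have
\begin{equation}\label{moduli}
|\sigma_j(\tau_j)|^2=\tau^2,\qquad|\sigma_j(\tau_i)|^2=\tau^{-1}\quad\text{for }i\ne j.
\end{equation}
From $P(\tau_j)=0$ one gets $(\tau_j-1)^3=2\tau_j(2-\tau_j)$ and $\tau_j^3(2-\tau_j)=1$. Hence
\begin{equation}\label{beta}
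\beta_j:=\tau_j(\tau_j-1)\qquad\text{satisfies}\qquad\beta_j^3=2\tau_j .
\end{equation}
Put $\lambda(f):=(|\sigma_1(f)|^2,|\sigma_2(f)|^2,|\sigma_3(f)|^2)$. For $p\in\Z^3$ write $\tau^p:=(\tau^{p_1},\tau^{p_2},\tau^{p_3})$, and let
\[
L_k:=\{p\in\Z^3:\ p_1+p_2+p_3=k\}.
\]
The sets $L_k$ are the triangular layers of $\Z^3$. The layers $L_1$ and $L_{-1}$ lie over the two families of deep holes of $L_0$.

\begin{lemma}\label{lemlayers}
\begin{enumerate}
\item The map $\lambda$ is two-to-one from $\OK^\times$ onto $\{\tau^p:\ p\in L_0\}$.
\item The only nonzero proper ideal of $\OK$ of norm at most $6$ is $\beta_1\OK$. The map $\lambda$ is two-to-one from the set of its generators onto $\{2^{2/3}\tau^{-1/3}\tau^p:\ p\in L_1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{beta}, the prime $2$ ramifies in $\Q(\tau)$, so the discriminant of this field is $-44$ and not $-11$. Artin's inequality \cite[Ch.~V]{FT} states that a unit $\eta>1$ of a cubic field of discriminant $d<0$ satisfies $|d|<4\eta^3+24$. Here it gives $\eta^3>5$, whence $\eta^2>\tau$. So $\tau$ is not a proper power of a unit, and it is the fundamental unit of $\Q(\tau)$.

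Let $\eta\in\OK^\times$. Then $|\sigma_j(\eta)|^2=\sigma_j(N_{K/\Q(\tau_j)}\eta)$ is a positive unit of $\Q(\tau)$, so it equals $\tau^{p_j}$ for some $p_j\in\Z$. The product of the three numbers is $1$, so $p\in L_0$. The map $\eta\mapsto p$ is a homomorphism, and its kernel is $\{\pm1\}$ by Kronecker's theorem. By \eqref{moduli} and \eqref{beta}, the elements $\beta_1/\beta_2$ and $\beta_2/\beta_3$ are units with images $(1,-1,0)$ and $(0,1,-1)$. These generate $L_0$, which proves the first point.

The prime $2$ is inert in $\Q(\sqrt{-11})$, so the primes of $K$ above $2$ have norm at least $4$. By \eqref{beta}, $2\OK=(\beta_1\OK)^3$, and $\beta_1\OK$ has norm $4$. It is thus the only prime above $2$. There is no ideal of norm $3$ or $5$, because $P$ has no root modulo $3$ or modulo $5$. This determines the ideals of norm at most $6$. Finally $\lambda(\beta_1)=2^{2/3}\tau^{-1/3}(\tau,1,1)$, and we conclude by the first point.
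\end{proof}

\subsection{Comparison of the layers - Proof of Theorem \ref{thm1}}\label{secproof1}

\begin{proof}[Proof of Theorem \ref{thm1}]
For either divisor, write $Q$ for half the squared norm of a vector $f$. Then $\rho(f)=Q/3$, and the pair $\pm f$ contributes $e^{-2\pi(Q-3)}$ to $S_O(1)$ or $S_D(1)$. In the tables, each triple $p$ stands for all its permutations, $c$ is the number of these, and decimals are rounded to the last digit shown.

\medskip
\noindent\textbf{Step 1:} \textit{Upper bound at the trivial class.}\\
By Lemma \ref{lemtail}, the vectors with $Q\ge5.7$ contribute at most $T_6(1.9)<0.000008$. If $Q<5.7$, then $m(f)<1.9^3<7$ by \eqref{amgm}. By Lemma \ref{lemlayers}, the remaining pairs $\pm f$ are indexed by points $p$ of $L_0\cup L_1$, with
\[
Q=\sum_j\tau^{p_j}\quad\text{for }p\in L_0,\qquad Q=2^{2/3}\tau^{-1/3}\sum_j\tau^{p_j}\quad\text{for }p\in L_1 .
\]
As $\tau^3>6$, all the coordinates of $p$ are at most $2$. We also have $Q>6$ for $(2,2,-4)$, $(2,0,-1)$, $(2,1,-2)$ and $(2,2,-3)$. This leaves the following list.
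\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
layer & $p$ & $c$ & $Q$ & $c\,e^{-2\pi(Q-3)}$\\
\hline
$L_0$ & $(0,0,0)$ & 1 & 3.00000000 & 1.000000\\
$L_0$ & $(1,0,-1)$ & 6 & 3.38297577 & 0.540885\\
$L_0$ & $(1,1,-2)$ & 3 & 3.97417125 & 0.006589\\
$L_0$ & $(2,-1,-1)$ & 3 & 4.47035379 & 0.000292\\
$L_0$ & $(2,0,-2)$ & 6 & 4.67857351 & 0.000158\\
$L_0$ & $(2,1,-3)$ & 6 & 5.38297577 & 0.000002\\
$L_1$ & $(1,0,0)$ & 3 & 4.97417125 & 0.000012\\
$L_1$ & $(1,1,-1)$ & 3 & 5.47035379 & 0.000001\\
\hline
\end{tabular}
\end{center}
The last column sums to $1.547939$, with a rounding error of at most $0.000004$. Adding the tail, we obtain $S_O(1)<1.54796$.

\medskip
\noindent\textbf{Step 2:} \textit{Lower bound at the deep hole.}\\
Up to the numbering of the roots, $u^2=\tau^{1/3}(1,1,\tau^{-1})$. The product of these values is $1$, so $D$ has degree zero. By Lemma \ref{lemlayers}, the pairs of units are now indexed by $p\in L_{-1}$, with $Q=\tau^{1/3}\sum_j\tau^{p_j}$ and $\tau^{1/3}=1.225226781\ldots$ We keep only the following terms.
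\begin{center}
\begin{tabular}{|c|c|c|c|c|}
\hline
layer & $p$ & $c$ & $Q$ & $c\,e^{-2\pi(Q-3)}$\\
\hline
$L_{-1}$ & $(0,0,-1)$ & 3 & 3.11659590 & 1.441982\\
$L_{-1}$ & $(1,-1,-1)$ & 3 & 3.58582807 & 0.075603\\
$L_{-1}$ & $(1,0,-2)$ & 6 & 3.84094444 & 0.030438\\
$L_{-1}$ & $(1,1,-3)$ & 3 & 4.70399695 & 0.000067\\
\hline
\end{tabular}
\end{center}
The last column sums to $1.548090$, with a rounding error of at most $0.000002$. Hence $S_D(1)>1.54808$.
\end{proof}

\begin{remark}
Here is an informal explanation of the example. Up to a constant factor, the units contribute the sum of $\exp(-2\pi\sum_j(e^{y_j}-1-y_j))$ over a translate of $(\log\tau)L_0$. If we replace $e^y-1-y$ by $y^2/2$, we get a translated theta function, which is largest at the zero shift \cite[Prop.~1.2]{BP}. But the layer is so dense that this function is nearly constant, and the neglected cubic term competes with its oscillation. That term is compatible with the Galois symmetry and favours one of the two deep holes.
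\end{remark}

\section{Totally real and CM fields}\label{secCM}

\noindent From now on $K$ is totally real or CM, of degree $n\ge4$. It has an automorphism $f\mapsto\bar f$, trivial in the totally real case, such that $\sigma(f\bar f)=|\sigma(f)|^2$ for every $\sigma$. We use the parameters
\begin{equation}\label{param}
(\nu,\delta,R):=\begin{cases}(4,\ 0.075,\ 0.44)&\text{if }n=4,\\ (5,\ 0.04,\ 0.32)&\text{if }n\ge5.\end{cases}
\end{equation}

\subsection{Repulsion between concentric layers}\label{secshells}

\noindent Fix $D=(I,u)$ of degree zero. We call \emph{shell} a nonempty fibre of the map $f\mapsto f\bar f$ on $I\setminus\{0\}$. The functions $\rho$ and $m$ are constant on each shell. We number the shells so that their values of $\rho$ satisfy $1\le\rho_1\le\rho_2\le\cdots$.

\begin{lemma}\label{lemmult}
The shell of $f$ has at most $w\,m(f)$ elements. Hence the $k$-th shell contributes to $S_D(1)$ at most $g_n(\rho_k)$, where
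\[
g_n(\rho):=\rho^{n/2}e^{-\pi n(\rho-1)}.
\]
\end{lemma}

\begin{proof}
Let $\mathfrak a=fI^{-1}$. For $f'$ in the shell of $f$, the integral ideal $\mathfrak b=f'I^{-1}$ satisfies $\mathfrak b\bar{\mathfrak b}=\mathfrak a\bar{\mathfrak a}$. This determines the exponent in $\mathfrak b$ of each prime $\mathfrak p=\bar{\mathfrak p}$. For a pair $\mathfrak p\ne\bar{\mathfrak p}$ of total exponent $j$ in $\mathfrak a$, it leaves $j+1\le N(\mathfrak p)^j$ possibilities. So there are at most $N(\mathfrak a)=m(f)$ ideals $\mathfrak b$. Two elements of the shell with the same $\mathfrak b$ differ by a unit whose conjugates all have modulus $1$, that is, by a root of unity. The second claim follows from \eqref{amgm}.
\end{proof}

\noindent The next inequality goes back to Stieltjes, and we recall its derivation.

\begin{lemma}\label{lemstieltjes}
Let $k\ge2$ and $q\ge1$ be integers, and set
\[
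d:=k(q+k-1),\qquad M:=\prod_{j=1}^kj^j(q+j-1)^{q+j-1},\qquad V(x):=\prod_{i=1}^kx_i^q\prod_{i<j}(x_i-x_j)^2 .
\]
Then $x_1+\cdots+x_k\ge d\,M^{-1/d}\,V(x)^{1/d}$ for all $x\in(0,+\infty)^k$.
\end{lemma}

\begin{proof}
The function $V(x)e^{-\sum x_i}$ attains its maximum at a point $z$ with distinct positive coordinates. As $V$ is homogeneous of degree $d$, we have $\sum z_i=d$. The critical point equations $q/z_i+\sum_{j\ne i}2/(z_i-z_j)=1$ show that $F=\prod_i(X-z_i)$ satisfies $XF''+(q-X)F'+kF=0$. So $F$ is the monic multiple of the Laguerre polynomial of degree $k$ and parameter $q-1$. The product of its roots is $\prod_{j=1}^k(q+j-1)$, and its discriminant is $\prod_{j=1}^kj^j(q+j-1)^{j-1}$ (see \cite[Sec.~6.71]{Sze}). Thus $V(z)=M$. Therefore $V(x)\le M$ whenever $\sum x_i=d$, and the lemma follows by homogeneity.
\end{proof}

\begin{prop}\label{proprepulsion}
For $2\le k\le10$ we have $\rho_1+\cdots+\rho_k\ge s_k$, where $s_k$ is given by the last row of the following table.
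\begin{center}\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline
$k$ & $2$ & $3$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ & $10$\\
\hline
$q$ & $4$ & $4$ & $5$ & $5$ & $6$ & $6$ & $6$ & $7$ & $7$\\
\hline
$s_k$ & $2.236$ & $3.586$ & $5.016$ & $6.486$ & $7.996$ & $9.536$ & $11.096$ & $12.676$ & $14.27$\\
\hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
Choose $f_i$ in the $i$-th shell, and let $a_i=f_i\bar f_i$ and $x_{i,\sigma}=u_\sigma^2\sigma(a_i)>0$. The $a_i$ and the differences $a_i-a_j$, $i\ne j$, are nonzero elements of $I\bar I$. Their norms are therefore at least $N(I)^2$ in absolute value, which means that
\[
\prod_\sigma x_{i,\sigma}\ge1,\qquad\prod_\sigma|x_{i,\sigma}-x_{j,\sigma}|\ge1 .
\]
So the vectors $x_\sigma=(x_{1,\sigma},\ldots,x_{k,\sigma})$ satisfy $\prod_\sigma V(x_\sigma)\ge1$. By Lemma \ref{lemstieltjes} and the inequality of the means,
\[
\sum_{i=1}^k\rho_i=\frac1n\sum_\sigma\sum_{i=1}^kx_{i,\sigma}\ge d\,M^{-1/d}\,\frac1n\sum_\sigma V(x_\sigma)^{1/d}\ge d\,M^{-1/d}.
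\]
With $q$ as in the table, $dM^{-1/d}$ equals $\sqrt5$ for $k=2$. For $k=3,\ldots,10$ its values, to three decimals, are $3.589$, $5.019$, $6.495$, $8.008$, $9.549$, $11.107$, $12.688$ and $14.280$.
\end{proof}

\subsection{Classes without a very short vector}\label{secfar}

\noindent The Galois hypothesis is not needed in this subsection.

\begin{prop}\label{propfar}
If $\|f\|_D^2\ge n+\delta$ for all $f\in I\setminus\{0\}$, then $S_D(\alpha)<1$ for all $\alpha\ge1$.
\end{prop}

\begin{proof}
Since $S_D$ is decreasing in $\alpha$, we may take $\alpha=1$.

\medskip
\noindent\textbf{Step 1:} \textit{Reduction to ten shells.}\\
On $[1,+\infty)$ the function $g_n$ is decreasing, and it is convex because $g_n''/g_n\ge\kappa^2n^2-n/2>0$. It is also nonincreasing in $n$. The function $T_n$ is decreasing and convex, and $T_n(\rho)$ decreases with $n$ when $\rho>\pi/\kappa=1.18\ldots$ Proposition \ref{proprepulsion} gives $\rho_{10}\ge1.427$. Hence Lemmas \ref{lemtail} and \ref{lemmult} yield
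\begin{equation}\label{tenshells}
S_D(1)\le C_1+\sum_{k=2}^9g_\nu(\rho_k)+T_\nu(\rho_{10}),
\end{equation}
where $C_1\le g_\nu(\rho_1)$ is the contribution of the first shell.

We will use the following form of Karamata's inequality. Let $(x_k)$ and $(y_k)$ be finite sequences in $[1,+\infty)$, with $(x_k)$ nondecreasing. If every initial partial sum of $(x_k)$ is at least the corresponding one of $(y_k)$, then
\begin{equation}\label{karamata}
\sum_kg_\nu(y_k)-\sum_kg_\nu(x_k)\ge\sum_k\big(-g_\nu'(x_k)\big)(x_k-y_k)\ge0 .
\end{equation}
The last step is summation by parts, the factors $-g_\nu'(x_k)$ being positive and nonincreasing.

For $k=3,\ldots,9$, the increments $t_k:=s_k-s_{k-1}$ are $1.35$, $1.43$, $1.47$, $1.51$, $1.54$, $1.56$, $1.58$. The sums $G_\nu:=\sum_{k=3}^9g_\nu(t_k)$ satisfy $G_4<0.048$ and $G_5<0.016$.

\medskip
\noindent\textbf{Step 2:} \textit{The case $\rho_1\ge1.1$.}\\
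We apply \eqref{karamata} to $(\rho_1,\ldots,\rho_9)$ and $(1.1,\,1.136,\,t_3,\ldots,t_9)$. By \eqref{tenshells}, $S_D(1)$ is at most
\begin{equation}\label{caselarge}
g_4(1.1)+g_4(1.136)+G_4+T_4(1.427)<0.345+0.234+0.048+0.096<1 .
\end{equation}

\noindent\textbf{Step 3:} \textit{The case $\rho_1<1.1$.}\\
Let $x:=\max(\rho_1-1,\delta/\nu)\in[\delta/\nu,0.1]$. The hypothesis gives $n(\rho_1-1)\ge\nu x$. We claim that $C_1\le e^{-\pi\nu x}$. If $m=1$ on the first shell, this is immediate from Lemma \ref{lemmult}. If $m\ge2$, the same lemma and \eqref{amgm} give $C_1\le m^{1-2\pi}<0.03<e^{-\pi\nu x}$.

Next, $\rho_2+\cdots+\rho_k\ge s_k-1-x$ for $2\le k\le10$. In particular $\rho_{10}\ge(13.27-x)/9$, and \eqref{karamata} applies to $(\rho_2,\ldots,\rho_9)$ and $(1.236-x,\,t_3,\ldots,t_9)$. Therefore
\[
S_D(1)\le\Phi_\nu(x):=e^{-\pi\nu x}+g_\nu(1.236-x)+G_\nu+T_\nu\Big(\frac{13.27-x}{9}\Big).
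\]
The function $\Phi_\nu$ is convex, so it suffices to examine the endpoints of $[\delta/\nu,0.1]$. At $x=0.1$ it is bounded term by term by \eqref{caselarge}. At $x=\delta/\nu$ we find
\begin{align*}
\Phi_4(0.01875)&<0.791+0.097+0.048+0.054<1,\\
\Phi_5(0.008)&<0.882+0.047+0.016+0.025<1.\qedhere
\end{align*}
\end{proof}

\subsection{Classes close to the trivial one - Proof of Theorem \ref{thm2}}\label{secnear}

\noindent For $E>0$, let $r(E)>0$ be the solution of $r-\log(1+r)=E$. Then $r'=1+1/r$. Direct evaluation gives $r(\delta)<R$ in both cases of \eqref{param}, and $5.9<r(4)<5.94$. Consequently
\begin{equation}\label{rlinear}
r(E)\le5.94+1.17\,(E-4)\qquad\text{for }E\ge4 .
\end{equation}

\begin{lemma}\label{lemvariance}
The function $r(E)^2/E$ is increasing. If $x\in(0,+\infty)^n$ satisfies $\prod x_i\ge1$ and $\sum x_i=n+E$ with $E>0$, then
\[
\sum_i\Big(x_i-1-\frac En\Big)^2\le r(E)^2-\frac{E^2}{n}.
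\]
\end{lemma}

\begin{proof}
Let $\psi(y)=y-1-\log y\ge0$. The function
\[
\frac{\psi(y)}{(y-1)^2}=\int_0^1\frac{t\,dt}{1+t(y-1)}
\]
is decreasing on $(0,+\infty)$, which proves the first claim. The hypotheses give $\sum\psi(x_i)\le E$. Hence $x_i\le1+r(E)$, and so $(x_i-1)^2\le\psi(x_i)\,r(E)^2/E$. Summing, we get $\sum(x_i-1)^2\le r(E)^2$, which is the stated inequality.
\end{proof}

\noindent We also need the following consequence of Smyth's bound $1.7719$ in the Schur--Siegel--Smyth trace problem.

\begin{thm}[Smyth \cite{Smy1,Smy2}]\label{thmsmyth}
Let $a\neq1$ be a totally positive algebraic integer whose conjugates have mean at most $7/4$. Then the minimal polynomial of $a$ is one of
\begin{gather*}
X^2-3X+1,\qquad X^3-5X^2+6X-1,\\
X^4-7X^3+13X^2-7X+1,\qquad X^4-7X^3+14X^2-8X+1 .
\end{gather*}
\end{thm}

\noindent The roots of these polynomials have means $\frac32,\frac53,\frac74,\frac74$ and variances $\frac54,\frac{14}9,\frac{43}{16},\frac{35}{16}$, respectively. Let $\mathcal A$ be the set of nonzero elements of $\OK$ which are not roots of unity. For $f\in\mathcal A$ put
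\[
E(f):=\|f\|_O^2-n,\qquad\Delta(f):=\Big(\sum_\sigma\Big(|\sigma(f)|^2-1-\frac{E(f)}{n}\Big)^2\Big)^{1/2}.
\]

\begin{lemma}\label{lemB}
We have
\[
B:=\frac1{2w}\sum_{f\in\mathcal A}e^{-\pi(E(f)-R\Delta(f))}<1-e^{-\pi\delta}.
\]
Moreover $E(f)>R\Delta(f)$ for every $f\in\mathcal A$.
\end{lemma}

\begin{proof}
For $f\in\mathcal A$, the number $f\bar f$ is a totally positive algebraic integer, and it differs from $1$ by Kronecker's theorem. Call $f$ \emph{exceptional} if $f\bar f$ is a root of one of the polynomials of Theorem \ref{thmsmyth}.

Exceptional elements are units, so their shells have $w$ elements each. They therefore contribute to $B$ at most
\[
e^{-\pi\left(\frac n2-R\sqrt{5n/4}\right)}+\frac32\,e^{-\pi\left(\frac{2n}3-R\sqrt{14n/9}\right)}+4\,e^{-\pi\left(\frac{3n}4-R\sqrt{43n/16}\right)}.
\]
For fixed $R$ as in \eqref{param}, each term decreases with $n\ge4$. The sum is less than $0.083$ for $n=4$, and less than $0.007$ for $n\ge5$.

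If $f$ is not exceptional, then $E=E(f)=\operatorname{Tr}_{K/\Q}(f\bar f)-n$ is an integer larger than $3n/4$, so $E\ge4$. Inequality \eqref{skoruppa} for $O$ gives $\sum_{f\in\mathcal A}\frac{E(f)}ne^{-(n+E(f))/2}\le1$. As $w\ge2$, the non-exceptional elements contribute to $B$ at most the supremum over them of
\[
H(f):=\frac n{4E}\exp\Big(\frac n2-\kappa E+\pi R\,\Delta(f)\Big).
\]
By Lemma \ref{lemvariance} we have $\Delta(f)^2\le r(E)^2-E^2/n$. There are three cases.
\begin{itemize}
\item If $n=4$ and $E=4$, then $\Delta(f)<5.6$ and $H(f)<\frac14\exp(2-4\kappa+0.44\pi\cdot5.6)<0.11$.
\item If $n=4$ and $E\ge5$, we bound $\Delta(f)$ by \eqref{rlinear}. The resulting bound decreases with $E$, as $1.17\pi R<\kappa$. So $H(f)\le\frac15\exp(2-5\kappa+0.44\pi\cdot7.11)<0.06$.
\item If $n\ge5$, we use $n<4E/3$ and \eqref{rlinear}. The bound again decreases with $E$, as $1.17\pi R<\kappa-\frac23$. So $H(f)\le\frac13\exp(\frac83-4\kappa+0.32\pi\cdot5.94)<0.05$.
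\end{itemize}
Altogether, $B<0.193<0.2<1-e^{-\pi\delta}$ for $n=4$, and $B<0.057<0.1<1-e^{-\pi\delta}$ for $n\ge5$.

Finally, the $w$ multiples of a given $f\in\mathcal A$ by roots of unity contribute $\frac12e^{-\pi(E(f)-R\Delta(f))}$ to $B$. Since $B<\frac12$, the last claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $D=(I,u)$ represent a nontrivial class and let $\alpha\ge1$. The roots of unity show that $S_O(\alpha)\ge1$. By Proposition \ref{propfar}, we may thus assume that some $f_0\in I\setminus\{0\}$ has $\|f_0\|_D^2=n+\varepsilon$ with $0\le\varepsilon<\delta$. Since $\delta<2\log2$, it follows from \eqref{amgm} that $I=f_0\OK$. Replacing $D$ by an equivalent divisor, we may assume that $I=\OK$ and $f_0=1$. Then
\[
\prod_\sigma u_\sigma^2=1,\qquad\sum_\sigma u_\sigma^2=n+\varepsilon,
\]
and $\varepsilon>0$ because $D$ is nontrivial. Write $u_\sigma^2=1+\varepsilon/n+h_\sigma$ and $s:=\varepsilon/\delta\in(0,1)$. Then $\sum h_\sigma=0$, and Lemma \ref{lemvariance} gives $\sum h_\sigma^2\le r(\varepsilon)^2\le sR^2$.

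For $f\in\mathcal A$ let $z(f):=\sum_\sigma h_\sigma|\sigma(f)|^2$. Using $\sum h_\sigma=0$ and the Cauchy--Schwarz inequality, we have
\[
\|f\|_D^2-n\ge E(f)+z(f),\qquad|z(f)|\le\sqrt s\,R\,\Delta(f).
\]
The Galois group $\Gamma$ preserves $\mathcal A$, $E$ and $\Delta$. It permutes the embeddings simply transitively, so $\sum_{\gamma\in\Gamma}z(\gamma f)=\|f\|_O^2\sum_\sigma h_\sigma=0$. Bounding the exponential by its chord on a symmetric interval, we deduce
\[
\frac1n\sum_{\gamma\in\Gamma}e^{-\pi\alpha z(\gamma f)}\le\cosh\big(\pi\alpha\sqrt s\,R\Delta(f)\big)\le1+\frac s2\,e^{\pi\alpha R\Delta(f)}.
\]
Here we used $\cosh(\sqrt s\,y)-1\le s(\cosh y-1)\le\frac s2e^y$ for $y\ge0$.

The roots of unity contribute $e^{-\pi\alpha\varepsilon}$ to $S_D(\alpha)$ and $1$ to $S_O(\alpha)$. Therefore
\[
S_D(\alpha)-S_O(\alpha)\le e^{-\pi\alpha\varepsilon}-1+\frac s{2w}\sum_{f\in\mathcal A}e^{-\pi\alpha(E(f)-R\Delta(f))}\le e^{-\pi s\delta}-1+sB,
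\]
where the second inequality uses $\alpha\ge1$ and the last claim of Lemma \ref{lemB}. By convexity, $e^{-\pi s\delta}-1\le-s(1-e^{-\pi\delta})$. Lemma \ref{lemB} now gives $S_D(\alpha)<S_O(\alpha)$.
\end{proof}

\subsection{A question about the remaining fields}\label{secquestions}

\noindent Proposition \ref{proprepulsion} has no analogue for general Galois fields. In the splitting field of $X^{2m}-X^m-1$, a root of this polynomial is a unit with $\rho=\cosh\big(\frac2m\log\frac{1+\sqrt5}2\big)$ at the trivial class, and this tends to $1$ as $m\to\infty$. Treating such fields seems to require a good count of their elements of small height. On the other hand, the example of Theorem \ref{thm1} depends on an unusually dense unit lattice. This suggests the following.

\begin{question}
Are there only finitely many counterexamples to Conjecture \ref{conjGS}? Is the splitting field of $X^3-X^2-X-1$ the only one?
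\end{question}

\end{document}
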